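\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Surfaces with $p_g=0$ and $\pi_1=\Zt$ in odd characteristic]{Surfaces of general type with $p_g=0$, $K^2\le 4$, and $\pi_1=\Zt$ \\ in every characteristic except two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J29; Secondary 14B07, 14G17, 14J28}

\keywords{$\mathbb{Q}$-Gorenstein smoothing, Enriques surface, surface of general type, positive characteristic}

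\begin{abstract}
For each $1\le d\le 4$, we show that a minimal surface of general type with $p_g=q=0$, $K^2=d$, and $\pi_1=\Zt$ exists over an algebraically closed field if and only if the characteristic is not $2$. Such surfaces also exist over all sufficiently large finite fields of odd order, assumed to contain $\sqrt{-1}$ when $d=4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the characteristics in which there is a minimal surface of general type with $p_g=q=0$, $K^2=4$, and $\pi_1=\Zt$. Here $q=h^1(\cO)$, and over a field other than $\CC$ the symbol $\pi_1$ denotes the geometric \'etale fundamental group.

Complex surfaces with $p_g=0$ and $\pi_1=\Zt$ were found by Barlow~\cite{Barlow} for $K^2=1$ and by Cartwright and Steger~\cite{CS} for $K^2=3$. H.~Park~\cite{Park} and Keum, Lee, and H.~Park~\cite{KLP} applied the $\mathbb{Q}$-Gorenstein smoothing method of Y.~Lee and J.~Park~\cite{LP} to Enriques surfaces, and stated existence over $\CC$ for $K^2=4$ and for all $K^2\le4$, respectively. The case $K^2=1$ of this method is studied further in~\cite{DRU}. For the trivial group more is known. Szab\'o~\cite{Szabo} has reached $K^2=5,6$ over $\CC$, and Lee and Nakayama~\cite{LN} obtained $K^2\le 4$ in every characteristic, apart from $K^2=4$ in characteristic $2$.

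Reducing a complex example modulo $p$ leaves out an unspecified finite set of primes, and we know of no earlier result for $\Zt$ that identifies this set. We prove that only the prime $2$ has to be left out.

\begin{theorem}\label{thm-main}
Let $k$ be an algebraically closed field and let $1\le d\le 4$. There is a minimal surface $S$ of general type over $k$ with
\[
p_g=q=0,\qquad K^2=d,\qquad \pi_1=\Zt
\]
if and only if $\operatorname{char}k\ne2$. One can choose $S$ with $H^2(T_S)=0$, and with $K_S$ ample when $d=4$. For $k=\CC$ the statement holds for the topological fundamental group.
\end{theorem}

The proof does not use the complex case as an input. In fact the vanishing of the obstruction space asserted in \cite[Proposition~3.4]{Park} and \cite[Proposition~3.1]{KLP} is incorrect, because the configurations there contain a whole non-multiple fiber; see Remark~1 at the end. So Theorem~\ref{thm-main} also supplies a complete proof of the main theorem of~\cite{Park}.

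The new ingredient is a configuration of ten rational curves on an Enriques surface over $\mathbb{Z}[\sqrt{-1},\frac12]$. Its obstruction space is controlled by an integer matrix of determinant $16$, and therefore vanishes in all characteristics other than $2$ at once. All four values of $d$ come from this configuration. We blow up, contract chains, and smooth as in~\cite{LP}. Following Lee and Nakayama~\cite{LN}, we smooth in mixed characteristic, so that the fundamental group can be computed over $\CC$. The passage to the K3 cover comes from~\cite{Park,KLP}; see also~\cite{RU}.

The construction is defined over very small fields, which gives a second result.

\begin{theorem}\label{thm-main2}
There is a constant $c$ with the following property. Let $1\le d\le4$ and let $\mathbb{F}$ be a finite field of odd order greater than $c$. If $d=4$, assume $\sqrt{-1}\in\mathbb{F}$. Then there is a surface over $\mathbb{F}$ whose base change to $\overline{\mathbb{F}}$ has all the properties in Theorem~\ref{thm-main}.
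\end{theorem}

We do not obtain any surface with $K^2\ge5$; see Remark~2.

\section{Main construction}\label{section:Construction}

Fix $d$. Let $k_0$ be a prime field of characteristic different from $2$, with $i=\sqrt{-1}$ adjoined if $d=4$. Put $\Lambda=k_0$ in characteristic $0$, and let $\Lambda=W(k_0)$ be the ring of Witt vectors otherwise. We describe the construction on a geometric fiber over $\Lambda$. All curves and centers of blow-ups used for the given $d$ are defined over $\Lambda$.

\subsection*{An Enriques surface}
Let $E$ be the elliptic curve $y^2=x^3-x$, with its automorphism $i$ of order $4$. Write $E[2]=\{0,a,b,b'\}$, where $ia=a$ and $ib=b'=a+b$. Let $\overline{Y}$ be the Kummer surface of $E\times E$. Lieberman's involution
\[
\iota(x,y)=(-x+a,\ y+a),\qquad x,y\in E,
\]
acts freely on $\overline{Y}$, since $\iota(x,y)\ne\pm(x,y)$. The quotient $Y$ is an Enriques surface; compare Kond\=o's surface of type III~\cite{Kondo}.

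For $c,e\in E[2]$, let $N_{c,e}\subset\overline{Y}$ be the exceptional curve over $(c,e)$. Let $V_c$, $H_e$, and $G_u$, for $u\in\{\pm1,\pm i\}$, be the curves on $\overline Y$ coming from $\{c\}\times E$, from $E\times\{e\}$, and from the graph of $u$. These twelve elliptic curves meet one another only at $2$-torsion points, because $\ker(u-u')\subset E[2]$ for $u\neq u'$. They meet transversally, because the slopes $0,\infty,\pm1,\pm i$ are distinct. Hence the $V_c,H_e,G_u$ are pairwise disjoint $(-2)$-curves. Each of them meets, transversally and once, the four exceptional curves over the $2$-torsion points it passes through. Moreover
\[
\iota N_{c,e}=N_{c+a,e+a},\qquad \iota V_c=V_{c+a},\qquad \iota H_e=H_{e+a},\qquad \iota G_u=G_{-u}.
\]
Set
\[
(C_0^+,\dots,C_7^+)=(N_{0,0},\,V_0,\,N_{0,b},\,H_b,\,N_{b,b},\,V_b,\,N_{b,a},\,H_a),\qquad A^+=G_1,\quad B^+=G_i,
\]
and denote the images under $\iota$ by a superscript $-$. The intersections among these twenty curves are exactly the following.
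\begin{itemize}
\item[(a)] $C_0^+,\dots,C_7^+,C_0^-,\dots,C_7^-$ form a cycle of length $16$, in this order.
\item[(b)] Each of $A^\pm$ meets each of $C_0^+,C_0^-,C_4^+,C_4^-$ once.
\item[(c)] Each of $B^\pm$ meets each of $C_0^+,C_0^-$ once.
\end{itemize}
Their images form a simple normal crossing divisor
\[
D=C_0+\dots+C_7+A+B
\]
of ten $(-2)$-curves on $Y$. The $C_j$ form a cycle of length $8$, and the only other nonzero intersection numbers of distinct components are
\[
A\cdot C_0=A\cdot C_4=B\cdot C_0=2.
\]
Only $B$ requires $\sqrt{-1}$, and it will be used only for $d=4$.

\subsection*{The chains}
At a node where components $P$ and $Q$ meet, the operation $(P,Q;m)$ consists of $m+1$ blow-ups. The first is at the node, and each later one is at the point where the newest exceptional curve meets the proper transform of $Q$. This lowers $P^2$ by $1$ and $Q^2$ by $m+1$. Going from $P$ to $Q$ one now passes through $m$ curves of square $-2$, each denoted by $*$, and then through one $(-1)$-curve, which we call a \emph{bridge}.

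Let $Z\to Y$ be given by the following operations, performed at distinct nodes.
\[
\begin{array}{c|l|c}
d&\text{operations}&K_Z^2\\ \hline
4&(C_0,C_1;0),\ (B,C_0;0),\ (A,C_4;0),\ (A,C_0;0),\ (A,C_0;1),\ (C_5,C_4;1)&-8\\
3&(C_6,C_7;0),\ (A,C_0;0),\ (A,C_4;0),\ (C_3,C_4;1),\ (C_4,A;1),\ (A,C_0;3)&-11\\
2&(A,C_0;0),\ (A,C_0;0),\ (C_0,C_1;1),\ (A,C_4;2)&-7\\
1&(A,C_4;0),\ (A,C_0;0),\ (A,C_0;1)&-4
\end{array}
\]
Then $Z$ contains the disjoint chains below, where $[b_1,\dots,b_l]$ lists the negatives of the self-intersection numbers.
\[
\begin{array}{c|l|l|c|l}
d&\text{curves}&[b_1,\dots,b_l]&n&\delta_1,\dots,\delta_l\\ \hline
4&C_1,C_2,C_3,C_4,A,*&[3,2,2,5,5,2]&16&7,5,3,1,2,9\\
 &B,C_0,C_7,C_6,C_5,*&[3,7,2,2,3,2]&14&5,1,2,3,4,9\\ \hline
3&C_7,C_0,C_1,C_2,C_3,*&[3,7,2,2,3,2]&14&5,1,2,3,4,9\\
 &C_6,C_5,C_4,*&[3,2,6,2]&7&3,2,1,4\\
 &A,*,*,*&[7,2,2,2]&5&1,2,3,4\\ \hline
2&C_1,C_2,C_3,C_4,A,*,*&[4,2,2,5,5,2,2]&23&7,5,3,1,2,9,16\\
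 &C_0,*&[5,2]&3&1,2\\ \hline
1&C_4,A,*&[3,5,2]&5&2,1,3\\
 &C_0,C_1&[5,2]&3&1,2
\end{array}
\]
In each row the continued fraction $[b_1,\dots,b_l]$ equals $n^2/(n\delta_1-1)$, so the chain resolves a Wahl singularity of index $n$. Also
\begin{equation}\label{eq:delta}
b_j\delta_j=\delta_{j-1}+\delta_{j+1}\quad(\delta_0=\delta_{l+1}=n),
\qquad \sum_{j=1}^l\Bigl(1-\frac{\delta_j}{n}\Bigr)(b_j-2)=l.
\end{equation}

Let $\Gamma$ be the union of the chains. By Artin's criterion~\cite{Artin} it can be contracted by a morphism $f\colon Z\to X$ to a normal projective surface with rational singularities. In particular $H^1(\cO_X)=H^2(\cO_X)=0$.

\begin{proposition}\label{prop:nef}
$K_X$ is nef and $K_X^2=d$. If $d=4$, then $K_X$ is ample.
\end{proposition}

\begin{proof}
By \eqref{eq:delta} we have $f^*K_X=K_Z+\sum(1-\delta_j/n)\Gamma_j$, where the sum runs over the components of $\Gamma$. Also $K_X^2-K_Z^2$ is the number of these components. This gives $K_X^2=d$.

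A bridge meets $\Gamma$ transversally at two points. The degree of $f^*K_X$ on it is $1-s$, where $s$ is the sum of the two corresponding values of $\delta_j/n$. For $d=4,3,2,1$ the largest value of $s$ is, respectively,
\[
\tfrac9{14}+\tfrac1{16},\qquad \tfrac45+\tfrac1{14},\qquad \tfrac23+\tfrac7{23},\qquad \tfrac35+\tfrac13 .
\]
All are less than $1$. Since $K_Y\equiv0$, the class $f^*K_X$ is numerically equivalent to an effective $\mathbb{Q}$-divisor whose support is the union of $\Gamma$ and the bridges. It has degree $0$ on the components of $\Gamma$ and positive degree on the bridges, so it is nef.

For $d=4$ this support is the total transform of $D$. By Nakai's criterion it suffices to show that every curve on $Y$ meets $D$. As $Y$ has Picard number $10$, this follows if the components of $D$ are numerically independent. Suppose $\sum x_jC_j+x_AA+x_BB\equiv0$. Intersecting with $\sum C_j$, with $B$, and with $A$ gives
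\[
x_B=-2x_A,\qquad x_0=-2x_A,\qquad x_4=3x_A.
\]
Intersecting with $C_j$ for $j\ne0,4$ shows that the $x_j$ form an arithmetic progression along each arc from $C_0$ to $C_4$. Intersecting with $C_4$ then gives $x_4-x_0=4x_A$. Thus $5x_A=4x_A$, and all coefficients vanish.
\end{proof}

Smoothings of $X$ are constructed in Section~\ref{section:Smoothing}. We first determine their fundamental group over $\CC$.

\begin{proposition}\label{prop:pi1}
Over $\CC$, let $X_t$ be a nearby smooth fiber of a smoothing of $X$ over a disk. Then $\pi_1(X_t)=\Zt$.
\end{proposition}

\begin{proof}
We claim that all meridians of $\Gamma$ are trivial in $\pi_1(Z\setminus\Gamma)$. We use two standard facts. First, the link of a chain has cyclic fundamental group of order $n^2$, generated by the meridian of either end curve, and consecutive meridians satisfy $m_{j+1}=m_j^{b_j}m_{j-1}^{-1}$ with $m_0=1$. Second, a bridge with its two points on $\Gamma$ removed is an annulus, so the meridians at those two points have the same order in $\pi_1(Z\setminus\Gamma)$.

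Let $d=4$, and let $\alpha$ and $\beta$ be the meridians of $C_1$ and $B$. The meridians of $C_1,C_2,C_3,C_4,A$ are $\alpha,\alpha^3,\alpha^5,\alpha^7,\alpha^{30}$. The bridge of $(A,C_4;0)$ shows that $\alpha^7$ and $\alpha^{30}$ have the same order. Since $\alpha^{256}=1$, this forces $\alpha=1$. The meridian of $C_0$ is $\beta^3$, so the bridge of $(C_0,C_1;0)$ gives $\beta^3=1$. Since $\beta^{196}=1$, we get $\beta=1$.

For $d=3,2,1$, take the bridge of $(C_4,A;1)$, $(C_0,C_1;1)$, $(A,C_0;1)$, respectively. It joins end curves of two chains with coprime indices, so the meridians of both chains are trivial. For $d=3$ the bridge of $(C_6,C_7;0)$ then kills the generator of the remaining chain. This proves the claim.

It follows that $\pi_1(Z\setminus\Gamma)=\pi_1(Z)=\Zt$, and that the link groups map trivially to this group. The surface $X_t$ is obtained from the complement of a neighborhood of $\Gamma$ by gluing in the Milnor fibers. A Milnor fiber is a Stein domain of complex dimension $2$, so the fundamental group of its boundary surjects onto its own. Van Kampen's theorem now gives $\pi_1(X_t)=\Zt$.
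\end{proof}

\section{Existence of a $\mathbb{Q}$-Gorenstein smoothing over $\Lambda$}\label{section:Smoothing}

The surface $Z$ is a fiber of a smooth projective $\Lambda$-scheme $\mathcal{Z}$ containing the chains. Take a suitable multiple of an ample divisor on $\mathcal Z$ and add a positive combination of the chain curves, to get a line bundle $L$ of degree $0$ on each of them. On each geometric fiber $L$ is the pull-back of an ample bundle on $X$, so $H^1(Z,L^m)=0$ for $m\gg0$. Hence a high power of $L$ contracts $\mathcal{Z}$ to a flat projective $\Lambda$-scheme $\cX_0$ whose geometric fibers are the surfaces $X$. The aim of this section is the following result.

\begin{theorem}\label{thm:smoothing}
There is a flat projective scheme $\cX$ over $\Lambda[[t]]$ which restricts to $\cX_0$ over $t=0$ and is smooth over $t\ne0$. Each geometric fiber over $t\neq0$ is a minimal surface of general type with $p_g=q=0$, $K^2=d$, and $H^2(T)=0$. Its canonical class is ample if $d=4$.
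\end{theorem}

The main point is a vanishing statement on the Enriques surface.

\begin{lemma}\label{lem:log}
$H^0(Y,\Omega_Y^1(\log D)(K_Y))=0$ in every characteristic other than $2$.
\end{lemma}

\begin{proof}
Let $\overline{D}$ be the preimage of $D$ in $\overline{Y}$. A nonzero $2$-form on $\overline{Y}$ is anti-invariant under $\iota$. So the space in question is the \emph{anti-invariant} part of $H^0(\overline{Y},\Omega^1_{\overline Y}(\log\overline{D}))$.

Let $\omega$ belong to this part. For each component $P$ of $D$, it has constant residues $r_P$ and $-r_P$ along $P^+$ and $P^-$. The residue sequence gives
\[
\sum_P r_P\,c_1(P^+-P^-)=0\quad\text{in } H^1(\overline{Y},\Omega^1_{\overline Y}).
\]
Restricting this class to each curve $Q^+$, we find that $(r_P)$ lies in the kernel, over the ground field, of the integer matrix
\[
M=\bigl(Q^+\cdot(P^+-P^-)\bigr)_{Q,P}.
\]
By (b) and (c), the rows and columns of $A$ and $B$ vanish except for their diagonal entries $-2$. By (a), the remaining block is the intersection matrix of a cycle of eight $(-2)$-curves, with the two entries joining $C_7$ and $C_0$ changed to $-1$. Its eigenvalues are $-(1-\zeta)(1-\zeta^{-1})$ for $\zeta^8=-1$, so its determinant is $4$. Thus $\det M=16$, and all residues vanish.

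Hence $\omega$ is regular. Its pull-back to $E\times E$ is a regular $1$-form invariant under $-1$, so $\omega=0$.
\end{proof}

We use the following result of Lee and Nakayama~\cite[\S2]{LN}. Over a field or a complete discrete valuation ring, the contraction of a chain of projective lines of type $[b_1,\dots,b_l]$, with all $b_j\ge2$, is \'etale locally the corresponding toric contraction. There is no restriction on the characteristic.

\begin{proposition}\label{prop:H2}
$H^2(X,T_X)=0$.
\end{proposition}

\begin{proof}
Put $\mathcal{T}=T_Z(-\log\Gamma)$. By Serre duality, $H^2(Z,\mathcal{T})$ is dual to $H^0(Z,\Omega_Z^1(\log\Gamma)(K_Z))$. An element of the latter space gives a section of the locally free sheaf $\Omega_Y^1(\log D)(K_Y)$ outside a finite subset of $Y$. This section extends to $Y$, so it is zero by Lemma~\ref{lem:log}. Thus $H^2(Z,\mathcal{T})=0$.

In the toric model of a chain, the invariant vector fields span a subsheaf $\cO^{\oplus2}\subset\mathcal{T}$. The quotient is supported on the two non-compact boundary curves, which are finite over $X$. As $R^1f_*\cO_Z=0$, we get $R^1f_*\mathcal{T}=0$, and therefore $H^2(X,f_*\mathcal{T})=0$. Finally, $f_*\mathcal{T}\subset T_X$ has a cokernel of finite length.
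\end{proof}

Next we recall the local smoothing; cf.~\cite{Wahl} and~\cite[\S3]{LN}. We include the verification because the characteristic may divide $n$. Grade the variables $u,v,w$ by $1,-1,\delta_1\in\mathbb{Z}/n\mathbb{Z}$, and let $\mathcal{V}$ be the spectrum of the degree zero part of
\[
\Lambda[t][u,v,w]/(uv-w^n-t).
\]
It is flat over $\Lambda[t]$, and over $t=0$ it is the toric singularity $\frac1{n^2}(1,n\delta_1-1)$.

\begin{lemma}\label{lem:local}
Outside the locus $u=v=w=t=0$, the scheme $\mathcal{V}$ is smooth over $\Lambda[t]$ and the $n$-th power of its relative canonical bundle is trivial.
\end{lemma}

\begin{proof}
Choose $e$ with $e\delta_1\equiv1 \pmod n$, and put $u'=uw^{-e}$, $v'=vw^{e}$, $z=w^n$. The chart $w\ne0$ is the open subset $z=u'v'-t\ne0$ of the plane with coordinates $u',v'$. The charts $u\neq0$ and $v\ne0$ are copies of $\mathbb{G}_m\times\mathbb{A}^1$, with coordinates $(u^n,wu^{-\delta_1})$ and $(v^n,wv^{\delta_1})$.

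The relative form $\theta=\dlog u'\wedge\dlog z$ equals $z^{-1}du'\wedge dv'$ on the first chart. On each of the other two it is, up to sign, the wedge product of the logarithmic differentials of the coordinates. Hence $z\theta^{\otimes n}$ is a generator on all three charts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smoothing}]
In this proof $X$ denotes the closed fiber of $\cX_0$. We use the usual local-to-global principle; see \cite[Proposition~6.4]{Wahl} and \cite[\S4]{LN}. Suppose we are given a deformation of $X$ over an Artin local $\Lambda$-algebra, and liftings of its singular germs over a small extension. The singularities are isolated, so these liftings are induced by liftings of affine neighborhoods. The obstruction to gluing them to liftings of smooth affine charts lies in $H^2(X,T_X)$. By Proposition~\ref{prop:H2}, a global lifting with the prescribed germs therefore exists.

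The singularities of $\cX_0$ are those of the models $\mathcal{V}|_{t=0}$. Let $\mathfrak{m}$ be the maximal ideal of $\Lambda[[t]]$. A deformation modulo $\mathfrak{m}^j$ which is compatible with $\cX_0$ glues with $\cX_0$ to a deformation modulo $\mathfrak{m}^j\cap(\mathfrak{m}^{j+1}+(t))$. We lift this modulo $\mathfrak{m}^{j+1}$, prescribing the germs $\mathcal{V}$. By induction we get a formal deformation over $\Lambda[[t]]$ extending $\cX_0$. Since $H^2(\cO_X)=0$, an ample bundle lifts, and Grothendieck's existence theorem gives a flat projective scheme $\cX$.

The completed local rings of $\cX$ at the singular points of $X$ are those of the models $\mathcal V$. By Lemma~\ref{lem:local} and properness, $\cX$ is smooth over $t\ne0$. Let $N$ be a common multiple of the indices. By the same lemma, the $N$-th power of the relative canonical bundle of the smooth locus extends to a line bundle on $\cX$, and this restricts to $\cO_X(NK_X)$ on $X$. Nefness and ampleness pass from the closed fiber to all fibers, and intersection numbers are constant. So Proposition~\ref{prop:nef} gives the assertions on the canonical class. Semicontinuity gives connectedness and $p_g=q=0$.

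Finally, the restriction of the relative tangent sheaf to $X$ maps to $T_X$, isomorphically outside a finite set. Hence its $H^2$ vanishes. Cohomology in the top degree commutes with base change, so Nakayama's lemma gives $H^2(T)=0$ on every smooth fiber.
\end{proof}

\section{Surfaces over algebraically closed fields and finite fields}

Call a surface over an algebraically closed field \emph{good} if it has the properties listed for the smooth fibers in Theorem~\ref{thm:smoothing} and has \'etale fundamental group $\Zt$.

We need Grothendieck's specialization theorem~\cite[Exp.~X]{SGA1}. In a smooth proper family with connected geometric fibers, the specialization map of fundamental groups is surjective. It is bijective in residue characteristic $0$, and bijective on maximal prime-to-$p$ quotients in residue characteristic $p$. In particular, \emph{the group $\Zt$ is preserved by specialization to any characteristic other than $2$}.

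\begin{proposition}\label{prop:family}
There is a smooth projective family of surfaces over a geometrically integral $k_0$-variety $U$, all of whose geometric fibers are good. In characteristic $0$ its complex fibers have topological fundamental group $\Zt$.
\end{proposition}

\begin{proof}
Embed the fraction field $K$ of $\Lambda$ in $\CC$. The base change of $\cX$ to $K[[t]]$ descends to a flat projective family over a finitely generated $K$-subalgebra $R\subset K[[t]]$. Since $R\otimes_K\CC\subset\CC[[t]]$, the complex variety $\Spec(R\otimes_K\CC)$ is irreducible. One fiber over it is $X$, and the general fiber is smooth.

Choose an irreducible curve through the point corresponding to $X$ which meets the locus of smooth fibers, and normalize it. By Proposition~\ref{prop:pi1}, some smooth fiber has topological fundamental group $\Zt$. The locus of smooth fibers is connected, so all of them do. It follows that the geometric generic fiber of $\cX$ has \'etale fundamental group $\Zt$.

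By specialization and Theorem~\ref{thm:smoothing}, the geometric fiber of $\cX$ over $k_0((t))$ is good. The fiber over $k_0((t))$ descends to a smooth projective family over $U=\Spec R'$, for a finitely generated $k_0$-subalgebra $R'\subset k_0((t))$. In characteristic $0$ we take $R'$ to be a localization of $R$. The variety $U$ is geometrically integral, because $R'\otimes_{k_0}\overline{k}_0\subset\overline{k}_0((t))$.

The canonical bundle of a minimal surface of general type is semiample. So, after shrinking $U$, all geometric fibers have the properties in Theorem~\ref{thm:smoothing}. They have $\pi_1=\Zt$ by specialization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\operatorname{char}k\ne2$, then $k$ contains a field $k_0$ as above, and we take the fiber over any point of $U(k)$.

If $\operatorname{char}k=2$, the Artin--Schreier sequence embeds $\operatorname{Hom}(\pi_1(S),\Zt)$ in $H^1(S,\cO_S)$ for every smooth projective surface $S$. So $\pi_1(S)=\Zt$ is incompatible with $q=0$.
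\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
Spread out the characteristic $0$ family of Proposition~\ref{prop:family} over $\mathbb{Z}[1/N]$, or over $\mathbb{Z}[i,1/N]$ if $d=4$, with $N$ even. After enlarging $N$ and shrinking the parameter scheme, the latter has geometrically integral fibers. By semicontinuity and specialization we may also assume that all geometric members of the family are good.

The Lang--Weil estimate~\cite{LW} gives a point of the parameter scheme over every $\mathbb{F}$ as in the statement whose order is large enough and prime to $N$. The bound does not depend on the characteristic. For each of the finitely many odd primes $p$ dividing $N$, apply the same estimate to the variety $U$ of Proposition~\ref{prop:family} in characteristic $p$. Let $c$ be the largest of the bounds obtained for $d=1,\dots,4$.
\end{proof}

\begin{remarks}
1. We explain why a new configuration was needed even over $\CC$. In~\cite{Park}, $V$ is the blow-up of an Enriques surface at the node of a non-multiple nodal fiber $F$. Proposition~3.4 there asserts that $H^0(\Omega^1_V(\log D')(K_V))=0$ for a divisor $D'$ containing the proper transform of $F$.

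On the K3 cover, $F$ splits into two fibers $F_1,F_2$, and $F_1-F_2=\operatorname{div}\varphi$ for a rational function $\varphi$. Both $\dlog\varphi$ and the $2$-form are anti-invariant under the covering involution. After blowing up the two nodes, the zeros of the $2$-form cancel the poles of $\dlog\varphi$ along the exceptional curves. Their tensor product therefore descends to a nonzero element of $H^0(\Omega^1_V(\log D')(K_V))$.

The same section contradicts \cite[Proposition~3.1]{KLP}, on which the examples with $K^2=2,3,4$ in that paper rely. We make no claim about whether those singular surfaces are smoothable.

2. The complete answer one would like is the list of all values of $K^2$ that occur with $p_g=0$ and $\pi_1=\Zt$ in each characteristic. Theorem~\ref{thm-main} settles only $K^2\le4$. As noted in~\cite{KLP,LN}, this is the whole range accessible to smoothings with $H^2(T_X)=0$, since the number of moduli $10-2K^2$ must then be positive.
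\end{remarks}

\end{document}
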